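# Asymptotically isochronous many-body systems: the exact decay thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a perturbation must fade if the many-body problem with inverse-cube pair forces and a harmonic trap is to be *asymptotically isochronous*. The perturbation consists of arbitrary smooth one-body and two-body potentials, multiplied by a factor $w(t)\ge0$ of bounded variation that tends to zero, plus arbitrary forces integrable in time. For three or more particles exactly three cases occur: the necessary and sufficient condition is that $w$ be integrable, or that $w$ be square integrable, or there is no condition at all. The potentials in each case are listed explicitly. The proof rests on two rigidity properties of the unperturbed model, established without any restriction on the growth of the potentials.

## 1. Introduction

A dynamical system is *isochronous* if its motions, in an open region of phase space, all repeat after one fixed time. Many such systems are known [2]. Calogero and Gómez-Ullate [1] introduced the wider class of *asymptotically isochronous* systems, whose solutions satisfy

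$$\lim_{t\to+\infty}\,[x_n(t)-\tilde x_n(t)]=0,\qquad \tilde x_n(t+\tilde T)=\tilde x_n(t),\qquad n=1,\dots,N. \tag{1}$$

*Notation*: the dependent variables $x_n$ are real throughout this paper. The periodic functions $\tilde x_n$ may depend on the solution, while the period $\tilde T$ may not.

The theorem of [1] concerns the $N$-body problem with inverse-cube pair forces and a linear one-body force. It asserts (1) when one adds a bounded force that is the same for all particles and decays faster than exponentially. Its authors observe that these hypotheses are stronger than needed. Here we find conditions that are both necessary and sufficient.

Later work has gone in several directions. Calogero and Leyvraz [3] showed how to extend any dynamical system to an asymptotically isochronous one. Sultanov [4,5] applied averaging to planar systems, isochronous ones included, with perturbations decaying as powers of time. Scarcella and Trujillo [6] constructed asymptotically invariant tori under polynomial decay. That an integrable perturbation of an isochronous flow is harmless follows by variation of constants, and we do not claim this as new; see [7] for results of this type.

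For slower decay, averaging shows that the outcome depends on the first order of perturbation theory at which periodicity is lost. The difficulty is to find that order for a given interaction. For *noninteracting* oscillators the first two averages were studied by Guillemin, Uribe and Wang [8]. For the interacting model we show that the order is always 1, 2 or $\infty$, and we identify the three classes. To our knowledge this classification and the resulting criterion are new.

Section 2 describes the models and derives the theorem from two propositions. These are proved in Sections 3 and 4. Section 5 lists some questions that remain open.

## 2. A class of many-body models with a slowly fading perturbation

We consider the equations of motion

$$\ddot x_n+x_n=2\sum_{m\ne n}(x_n-x_m)^{-3}-w(t)\frac{\partial V}{\partial x_n}+F_n(t,x,\dot x), \tag{2}$$

$$V=\sum_{n=1}^N u(x_n)+\sum_{n<m}v(r_{nm}),\qquad r_{nm}=x_m-x_n .$$

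Any positive trap frequency and repulsive coupling can be brought to these values by rescaling. The phase space $\Omega$ consists of the points $\xi=(x,p)$, $p=\dot x$, with $x_1<\dots<x_N$. Our hypotheses are as follows.

- The real functions $u\in C^\infty(\mathbb R)$ and $v\in C^\infty(0,\infty)$ are arbitrary.
- The function $w\in C^1[0,\infty)$ is nonnegative and tends to zero, and $\int_0^\infty|\dot w|\,dt<\infty$.
- The force $F$ and its derivative $D_\xi F$ are continuous, and $\int_0^\infty\sup_C(|F|+|D_\xi F|)\,dt<\infty$ for every compact $C\subset\Omega$.

An arbitrary potential may expel particles, so we speak of *confined* solutions: those that exist on a half-line $t\ge t_0$ and stay in a compact subset of $\Omega$. These are plentiful. The unperturbed energy

$$H=\frac12\sum_n(p_n^2+x_n^2)+\sum_{n<m}r_{nm}^{-2}$$

has compact sublevel sets, and $\frac{d}{dt}(H+wV)=\dot wV+F\cdot p$. This has two consequences.

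**(C1)** If $E<E'$ and $t_0$ is large enough, every solution with $H\le E$ at time $t_0$ has $H\le E'$ thereafter.

**(C2)** Suppose that $V$ is bounded below, $w$ is nonincreasing, and $|F|\le\phi(t)(1+|\xi|)$ with $\phi$ integrable. Then *every* solution is confined, by Gronwall's inequality applied to $H+w(V-\inf V)$.

Our main result is that asymptotic isochrony is decided by the index $\nu$ in the following table, where $\alpha,\beta$ are arbitrary real constants.

| Potentials | $\nu$ | Necessary and sufficient condition |
|---|---|---|
| $u$ affine, $v=\alpha+\beta r^{-2}$ | $\infty$ | none |
| $u-u(0)$ odd but not linear, $v=\alpha+\beta r^{-2}$ | $2$ | $\int^\infty w^2\,dt<\infty$ |
| all others | $1$ | $\int^\infty w\,dt<\infty$ |

For instance, take $w=(1+t)^{-\gamma}$, which can be generated by the autonomous equation $\dot w=-\gamma w^{1+1/\gamma}$. A quartic term in the trap, or a Coulomb pair potential, requires exactly $\gamma>1$. The external potentials $x^3$ and $\sin x$ require exactly $\gamma>1/2$. A uniform field, or a drift of the inverse-cube coupling, is compatible with every $\gamma>0$.

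### 2.1 The unperturbed motion

Let $\Phi_t$ be the flow of $H$. To $\xi\in\Omega$ associate the Hermitian matrices

$$X=\operatorname{diag}(x_n),\qquad P_{nn}=p_n,\qquad P_{nm}=\frac{i}{x_n-x_m}\quad(n\neq m). \tag{3}$$

We use three classical facts [9,10].

- Every Hermitian pair $(X,P)$ for which $I-i[X,P]$ has rank one is unitarily equivalent to the pair (3) of exactly one point of $\Omega$. In particular $X$ has simple spectrum.
- The flow $\Phi_t$ takes $(X,P)$ to $(Q(t),\dot Q(t))$, where $Q(t)=X\cos t+P\sin t$. Thus the $x_n(t)$ are the eigenvalues of $Q(t)$.
- The eigenvalues of $X+\tau P$ satisfy the unperturbed equations without the linear force.

Hence $\Phi_{2\pi}$ is the identity, and

$$x_n(t+\pi)=-x_{N+1-n}(t). \tag{4}$$

The rank condition is preserved when $SL(2,\mathbb R)$ acts on $(X,P)$, and when real multiples of $I$ are added to $X$ and $P$. The latter operation replaces $x_n(t)$ by $x_n(t)+a\cdot e_t$, where $a\in\mathbb R^2$ and $e_t=(\cos t,\sin t)$.

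Write $V_t=V\circ\Phi_t$, and define two functions on $\Omega$:

$$\bar V=\int_0^{2\pi}V_t\,dt,\qquad K=\iint_{0<t<t'<2\pi}\{V_t,V_{t'}\}\,dt\,dt' .$$

The two rigidity properties are the following.

**Proposition 1.** *Let $N\ge3$. Then $\bar V$ is constant if and only if $u-u(0)$ is odd and $v=\alpha+\beta r^{-2}$.*

**Proposition 2.** *Let $N\geq1$, let $u$ be odd and let $v=0$. If $K$ is constant, then $u$ is linear.*

### 2.2 A theorem and its proof

**Theorem.** *Let $N\ge3$.*

*(i) If $\nu=\infty$, or if $\nu<\infty$ and $\int^\infty w^\nu dt<\infty$, then for every confined solution of (2) there is $\xi_*\in\Omega$ such that $\xi(t)-\Phi_t(\xi_*)\to0$. In particular (1) holds with $\tilde T=2\pi$.*

*(ii) If $\nu<\infty$ and $\int^\infty w^\nu dt=\infty$, then for every large $t_0$ a set of initial data of positive measure yields confined solutions that satisfy (1) for no period $\tilde T$. If $u$ and $v$ are real analytic, then for every $t_0$ the data yielding confined solutions that satisfy (1), with any period, form a set of measure zero.*

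*Proof.* Let $\Psi_\varepsilon$ be the time-$2\pi$ map of the autonomous Hamiltonian $H+\varepsilon V$. On compact sets,

$$\Psi_\varepsilon=\mathrm{id}+\varepsilon A_1+\varepsilon^2A_2+O(\varepsilon^3).$$

We first show that $\Psi_\varepsilon=\mathrm{id}$ for small $\varepsilon$ if $\nu=\infty$, and that otherwise $A_\nu$ is the first coefficient not identically zero.

If $\nu=\infty$, then $H+\varepsilon V$ is the unperturbed model with a displaced trap and a different coupling. So $\Psi_\varepsilon=\mathrm{id}$.

In general, $\zeta=\Phi_{-t}(\xi)$ obeys $\dot\zeta=\varepsilon Y_t(\zeta)$, where $Y_t$ is the Hamiltonian vector field of $V_t$. Therefore

$$A_1=\int_0^{2\pi}Y_t\,dt,\qquad A_2=\iint_{0<t<t'<2\pi}(DY_{t'})Y_t\,dt\,dt'.$$

Thus $A_1$ is the Hamiltonian field of $\bar V$, and Proposition 1 settles the case $\nu=1$.

If $A_1=0$, the integral of $(DY_{t'})Y_t+(DY_t)Y_{t'}$ over the same triangle equals $(DA_1)A_1=0$. Then $A_2$ is, up to sign, the Hamiltonian field of $K/2$. When $\nu=2$, the term $\beta r^{-2}$ changes the coupling by $O(\varepsilon)$. By (4), an odd $u$ has zero average for every coupling, so this change affects $\Psi_\varepsilon$ only at order $\varepsilon^3$. We may therefore compute $A_2$ with $v=0$, and Proposition 2 gives $A_2\not\equiv0$.

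Now take a confined solution, and put $\xi_j=\xi(2\pi j)$ and $w_j=w(2\pi j)$. Gronwall's inequality on one period gives $\xi_{j+1}=\Psi_{w_j}(\xi_j)+s_j$ for large $j$. Here $\sum|s_j|<\infty$, by the hypotheses on $\dot w$ and $F$. Hence

$$\xi_{j+1}-\xi_j=w_j^\nu\,[A_\nu(\xi_j)+O(w_j)]+s_j, \tag{5}$$

the first term being absent if $\nu=\infty$. Since $w$ has bounded variation, $\sum w_j^\nu$ and $\int w^\nu dt$ converge or diverge together. In case (i) the sequence $\xi_j$ therefore has a limit $\xi_*$. Continuous dependence over one period then gives $\xi(t)-\Phi_t(\xi_*)\to0$.

In case (ii), suppose that a confined solution satisfies (1) with some period $\tilde T$. If $\xi_*$ is a limit point of $\xi(j\tilde T)$, continuous dependence shows that the position part of $\Phi_t(\xi_*)$ is $\tilde x(t)$. This determines $\xi_*$, so $\xi(t)-\Phi_t(\xi_*)\to0$, and in particular $\xi_j\to\xi_*$. As $\sum w_j^\nu=\infty$, equation (5) forces $\xi_*$ to lie in the closed set $Z=\{A_\nu=0\}\ne\Omega$.

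Fix a compact set $C$. Let $G$ be the set of data at time $t_0$ whose solutions remain in $C$ and for which $\xi_j$ converges to a point of $Z$. On $G$ the Jacobian of the flow is at least $e^{-\theta}$, where $\theta=\int_{t_0}^\infty\sup_C|\operatorname{div}_pF|\,dt$.

Let $O$ be an open neighborhood of $Z\cap C$. The subsets of $G$ on which $\xi_j\in O$ for all $j\ge J$ increase to $G$ as $J\to\infty$, and each has measure at most $e^\theta|O|$. Consequently

$$|G|\le e^{\theta}\,|Z\cap C|. \tag{6}$$

In the analytic case $|Z|=0$, and we conclude by exhausting $\Omega$ with compact sets. In the smooth case choose $E$, and then $E'>E$, such that $|Z\cap\{H\le E'\}|<|\{H\le E\}|$. Take $C=\{H\le E'\}$. For large $t_0$, all solutions starting in $\{H\le E\}$ stay in $C$ by (C1), and $\theta$ is as small as we wish. By (6), a subset of $\{H\le E\}$ of positive measure lies outside $G$. ∎

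*Remark.* Part (i) does not use $N\geq3$, and together with (C2) it contains the theorem of [1]: take $V=0$ and regard the force of [1], along a given solution, as a function of $t$. One normalization should be noted. The trap in [1] has frequency $\omega/2$, so the common period in those units is $4\pi/\omega$. After the time $2\pi/\omega$ quoted there, the configuration is reflected as in (4).

## 3. The perturbations that leave no trace at first order

The symmetries of Section 2.1 turn the constancy of $\bar V$ into convolution equations. We solve these by spectral synthesis, a method familiar from the Pompeiu problem [11]. Two classical results are needed.

*Abel's uniqueness theorem.* An even continuous function $\psi$ vanishes if $\int_0^{2\pi}\psi(R\cos\theta)\,d\theta=0$ for all $R\geq 0$.

*Schwartz's theorem* [12]. Let a translation-invariant space of continuous complex functions on $\mathbb R$ be closed under locally uniform convergence. Then it is the closed span of the functions $y^je^{zy}$ that it contains.

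If such a space contains $y^je^{zy}$, it also contains the lower powers of $y$ times $e^{zy}$.

### 3.1 Proof of Proposition 1

The conditions are sufficient. An odd $u$ has zero average by (4). For $u=0$ and $v=\alpha+\beta r^{-2}$ we have $\Psi_\varepsilon=\mathrm{id}$, hence $A_1=0$. From now on assume that $\bar V$ is constant.

*The one-body potential.* We may replace $u$ by its even part. Adding $a\cdot e_t$ to a solution leaves the pair terms unchanged, so $\int_0^{2\pi}\sum_nu(x_n(t)+a\cdot e_t)\,dt$ does not depend on $a$. The function

$$y\mapsto\int_0^{2\pi}\sum_nu(x_n(t)+y)\,dt$$

is even by (4). Averaging over the direction of $a$ and applying Abel's theorem shows that it is constant.

Hence $u'$ belongs to the closed translation-invariant space of those $\psi$ for which $\int_0^{2\pi}\sum_n\psi(x_n(t)+y)\,dt=0$ for all $y$ and all solutions. If this space were nonzero it would contain some $e^{zy}$, necessarily with $z\ne0$. Using the shifted solutions again, we would get

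$$\int_0^{2\pi}e^{z\,a\cdot e_t}\sum_ne^{zx_n(t)}\,dt=0\qquad\text{for all }a .$$

Differentiation in $a$ shows that $\sum_ne^{zx_n(t)}$ is orthogonal to all trigonometric polynomials. Then $\sum_ne^{zx_n}$ vanishes on every configuration, which is absurd. So the even part of $u$ is constant.

*The pair potential.* After subtracting a constant from $v$, the sum $\sum_{n<m}v(r_{nm}(t))$ has zero mean on every solution. This sum has period $\pi$. Fix a solution and put

$$W(\rho)=\int_0^\pi\sum_{n<m}v(\rho\,r_{nm}(\theta))\,d\theta .$$

For $A\in SL(2,\mathbb R)$, the eigenvalues of $(Ae_t)\cdot(X,P)$ form another solution. Let $A$ be $\operatorname{diag}(e^s,e^{-s})$ followed by a rotation, and average over the rotation. With $\rho(t)^2=e^{2s}\cos^2t+e^{-2s}\sin^2t$ and $y=\log\rho$, we obtain

$$0=\int_0^\pi W(\rho(t))\,dt=\int_{-s}^{s}\frac{e^yW(e^y)\,dy}{\sqrt{\sinh^2s-\sinh^2y}}\qquad(s>0). \tag{7}$$

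By Abel's theorem in the variable $\sinh y$, the function $e^yW(e^y)$ is odd.

Set $\varphi(y)=e^yv(e^y)$, and introduce the convolution operators

$$(T^\pm\varphi)(y)=\int_0^\pi\sum_{n<m}\frac{\varphi(y\pm\log r_{nm}(t))}{r_{nm}(t)}\,dt .$$

We have just shown that $T^+\varphi$ is odd. Let a star denote a second solution. Reflecting $y\to-y$ in the identity $T_*^+T^+\varphi=T^+T_*^+\varphi$ gives

$$(T_*^-T^+-T^-T_*^+)\,\varphi=0. \tag{8}$$

The continuous functions that satisfy (8) for all pairs of solutions form a closed translation-invariant space. The operator in (8) multiplies $e^{zy}$ by the odd entire function

$$D(z)=M(z)M_*(-z)-M(-z)M_*(z),\qquad M(z)=\int_0^\pi\sum_{n<m}r_{nm}(t)^{z-1}dt .$$

It sends $ye^{zy}$ to $[D'(z)+yD(z)]e^{zy}$.

By the lemma below and Schwartz's theorem, $\varphi$ is a linear combination of $1$, $e^y$ and $e^{-y}$. That is, $v=\alpha+\beta r^{-2}+c\,r^{-1}$. The first two terms have constant averages. The last does not, since $M(0)$ is positive and is $O(\lambda^{-1}\log\lambda)$ on the solutions (9) below. Hence $c=0$. ∎

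### 3.2 A lemma and its proof

**Lemma.** *Let $N\ge3$. If $z\notin\{0,\pm1\}$, then $D(z)\neq0$ for some pair of solutions. If $z\in\{0,\pm1\}$, then $D'(z)\ne0$ for some pair of solutions.*

*Proof.* Since $D$ is odd, we may assume $\operatorname{Re}z\ge0$. The idea is to pass to scattering solutions and to compute how a third particle affects a binary collision. We use the function

$$B(z)=\frac{\sqrt\pi\,\Gamma(z/2)}{\Gamma((z+1)/2)},$$

which is finite and nonzero for $\operatorname{Re}z\geq0$, $z\ne0$.

**Step 1: solutions of large energy.** Take distinct real numbers $k_1,\dots,k_N$ and a vector $q\in\mathbb R^N$. Write

$$k_{nm}=k_n-k_m,\qquad q_{nm}=q_n-q_m,\qquad \ell_{nm}(\tau)=q_{nm}+\tau k_{nm}.$$

Let $P=\operatorname{diag}(k_n)$ and $X=\operatorname{diag}(q_n)+Y$, where $Y_{nn}=0$ and $Y_{nm}=-i/k_{nm}$. This pair satisfies the rank condition.

Let $G_z(\tau;q)$ be the sum of the $(z-1)$-th powers of the distances between the eigenvalues of $X+\tau P$, taken over all pairs. On the solution defined by $(X/\lambda,\lambda P)$, the substitution $\tau=\lambda^2\tan t$ gives

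$$M_\lambda(z;q)=\lambda^{-z-1}\int_{\mathbb R}(1+\tau^2\lambda^{-4})^{-(z+1)/2}\,G_z(\tau;q)\,d\tau. \tag{9}$$

As $|\tau|\to\infty$ the eigenvalues are $q_n+\tau k_n+O(1/|\tau|)$. Hence

$$\Delta(z;q)=\int_{\mathbb R}\Big\{G_{-z}(\tau;q)-\sum_{n<m}\big(\ell_{nm}^2+4k_{nm}^{-2}\big)^{-(z+1)/2}\Big\}d\tau \tag{10}$$

is holomorphic for $\operatorname{Re}z>-1$.

Let square brackets denote the difference between the values at two vectors $q$, with the $k_n$ fixed. Changing $q$ only translates each subtracted term in (10), so $[\Delta](z)=\int[G_{-z}]\,d\tau$. Moreover $[G_z]=O(|\tau|^{\operatorname{Re}z-2})$. As $\lambda\to\infty$, we obtain from (9), locally uniformly in $z$,

$$\lambda^{1-z}[M_\lambda](-z)\to[\Delta](z)\qquad(\operatorname{Re}z>-1), \tag{11}$$

$$\lambda^{1-z}[M_\lambda](z)\to0\qquad(\operatorname{Re}z>0). \tag{12}$$

The first limit follows by dominated convergence. For the second, splitting the integral at $|\tau|=\lambda^2$ gives the bound $O((\lambda^{-2\operatorname{Re}z}+\lambda^{-2})\log\lambda)$.

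**Step 2: what a failure of the lemma would imply.** Suppose first that $z\neq0$ and that $D(z)=0$ for all pairs. Then $c_1M(z)+c_2M(-z)=0$ on all solutions, for some fixed $(c_1,c_2)\ne(0,0)$.

If $\operatorname{Re}z>0$, dominated convergence in $t$ gives

$$\lambda^{1-z}M_\lambda(z)\to B(z)\sum_{n<m}|k_{nm}|^{z-1}.$$

This sum is not identically zero: it is positive for $z=1,2$, and otherwise its mixed derivative in $k_1,k_2$ is nonzero. Hence $c_2\ne0$, and (11) and (12) give $[\Delta](z)=0$.

If $\operatorname{Re}z=0$, then (11) at $\pm z$ gives $c_1\lambda^{-z}[\Delta](-z)+c_2\lambda^z[\Delta](z)\to0$. Both coefficients must vanish. Since $[\Delta](-z)$ is the complex conjugate of $[\Delta](z)$, again $[\Delta](z)=0$.

Suppose next that $D'(0)=0$ for all pairs. Then $M'(0)=cM(0)$ with $c$ independent of the solution. By (11), $\lambda[M_\lambda](0)$ is bounded, while

$$\lambda[M_\lambda]'(0)=-\big([\Delta](0)+o(1)\big)\log\lambda .$$

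Hence $[\Delta](0)=0$.

Suppose finally that $D'(1)=0$ for all pairs. The positive numbers $M(\pm1)$ are the same on all solutions, so

$$M(-1)[M_\lambda]'(1)+M(1)[M_\lambda]'(-1)=0 .$$

Differentiating (11) and (12) at $z=1$ gives $[\Delta]'(1)=0$.

It remains to show that, for suitable $k_n$, the quantity $\Delta(z;q)$ with $z\ne1$ does depend on $q$, and so does $\partial_z\Delta(1;q)$.

**Step 3: well separated collisions.** Choose $q$ so that the zeros $\tau_{nm}$ of the functions $\ell_{nm}$, $n<m$, are distinct. By scaling,

$$\Delta(z;q/\varepsilon)=\varepsilon^z\Delta_\varepsilon(z),$$

where $\Delta_\varepsilon$ is (10) with $Y$ replaced by $\varepsilon Y$ and $4$ by $4\varepsilon^2$. The eigenvalues now move under the pair force $2\varepsilon^2(x_n-x_m)^{-3}$. The characteristic polynomial is even in $\varepsilon$, because $Y$ is purely imaginary.

Call a quantity $R_\varepsilon(z)$ *negligible* if, as $\varepsilon\to0$, it has a finite limit when $\operatorname{Re}z=0$, and $\varepsilon^zR_\varepsilon(z)\to0$ locally uniformly when $\operatorname{Re}z>0$. We claim that

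$$\varepsilon^{-2}\Delta_\varepsilon(z)=(z-1)\,S(z)\,b_\varepsilon(z)+\text{negligible}, \tag{13}$$

where

$$b_\varepsilon(z)=(2\varepsilon)^{-z}\int_{-1/\varepsilon}^{1/\varepsilon}\frac{dy}{(1+y^2)^{(z+1)/2}},\qquad S(z)=\sum_{n<m}\ \sum_{l\ne n,m}\frac{|k_{nm}|^{z+1}}{k_{nl}k_{ml}\Theta_{nml}^2},$$

and $\Theta_{nml}=q_{nl}k_{nm}-k_{nl}q_{nm}$ is totally antisymmetric in its indices.

Surround the points $\tau_{nm}$ by disjoint intervals of a small fixed half-length $\delta$. Outside them the integrand of $\Delta_\varepsilon$ is analytic in $\varepsilon^2$ and is $O(\varepsilon^2(1+|\tau|)^{-3})$. Its contribution to (13) is negligible.

Inside the interval around $\tau_{nm}$, the terms not belonging to the colliding pair have a sum that is symmetric in the two close eigenvalues. It is thus analytic in $\varepsilon^2$, and it cancels the corresponding subtracted terms at $\varepsilon=0$. Its contribution is negligible too.

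Let $r$ be the distance of the colliding pair, and write $k=k_{nm}$. Then $r^2$ is analytic in $(\tau,\varepsilon^2)$. Second-order perturbation theory for $\tau\ne\tau_{nm}$, extended by analyticity, gives

$$r^2=\ell_{nm}^2+\frac{4\varepsilon^2}{k^2}+2\varepsilon^2\ell_{nm}\sum_{l\neq n,m}\Big(\frac1{k_{nl}^2\ell_{nl}}-\frac1{k_{ml}^2\ell_{ml}}\Big)+O(\varepsilon^4).$$

At $\tau_{nm}$ we have $\ell_{nl}=\ell_{ml}=\Theta_{nml}/k$, so the sum vanishes there. The minimum of $r^2$ is attained at $\tau_{nm}+O(\varepsilon^2)$. Measuring the time $\sigma$ from that minimum, we find

$$r^2=\mu+\kappa^2\sigma^2+\varepsilon^2\sigma^3h(\sigma,\varepsilon^2),\qquad \kappa^2=k^2+2\varepsilon^2k^4\sum_{l\ne n,m}\frac1{k_{nl}k_{ml}\Theta_{nml}^2}+O(\varepsilon^4), \tag{14}$$

with $h$ analytic, $\kappa>0$ and $\mu=O(\varepsilon^2)$.

The equation of motion is $\ddot r=4\varepsilon^2r^{-3}+O(\varepsilon^2r)$. At $\sigma=0$ it yields $\mu\kappa^2=4\varepsilon^2+O(\varepsilon^6)$. Hence, with $r_0^2=\kappa^2\sigma^2+4\varepsilon^2/\kappa^2$,

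$$\varepsilon^{-2}\,|r^{-z-1}-r_0^{-z-1}|\le C(|\sigma|+\varepsilon)^{-\operatorname{Re}z}.$$

The difference divided by $\varepsilon^2$ also converges for each $\sigma\ne0$. So replacing $r$ by $r_0$ causes a negligible error in (13), and so does recentering the interval.

The contribution of the pair is thereby reduced to $J(\kappa)-J(|k|)$, where

$$J(\kappa)=\int_{-\delta}^{\delta}r_0^{-z-1}d\sigma=\kappa^{z-1}\Big(b_\varepsilon(z)+2^{1-z}\int_1^{\delta\kappa^2/2}\frac{dy}{(\varepsilon^2+y^2)^{(z+1)/2}}\Big).$$

The last integral is analytic in $(\kappa,\varepsilon^2)$, and $\varepsilon^2b_\varepsilon$ is negligible. Inserting (14) and summing over the pairs proves (13).

**Step 4: conclusion.** The function $b_\varepsilon$ is never negligible:

- for $\operatorname{Re}z>0$, we have $\varepsilon^zb_\varepsilon\to2^{-z}B(z)$;
- for $z=0$, it diverges logarithmically;
- for imaginary $z\ne0$, it equals $(2\varepsilon)^{-z}B(z)-2^{1-z}/z+o(1)$ and has no limit.

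By (13), $\Delta(z;q/\varepsilon)\to0$. If $\Delta(z;q)$ were independent of $q$, it would thus vanish identically, and (13) would force $(z-1)S(z)=0$. Likewise Cauchy's formula gives

$$\partial_z\Delta(1;q/\varepsilon)=\varepsilon^2\big(\tfrac\pi2S(1)+o(1)\big),$$

so independence of $q$ would force $S(1)=0$.

But for $k_1<k_2<k_3$, the triple $\{1,2,3\}$ contributes to $S(z)$ the amount

$$\frac{k_{21}^{z+2}+k_{32}^{z+2}-k_{31}^{z+2}}{k_{21}k_{32}k_{31}\,\Theta_{123}^2}.$$

The numerator is nonzero when $k_{21}/k_{32}$ is small. We can choose $q$ with $\Theta_{123}$ arbitrarily small and the $\Theta$'s of all other triples bounded away from zero. Then $S(z)\ne0$. ∎

*Remark.* The restriction $N\ge3$ is essential. For $N=2$, formula (7) shows that $v(r)=r^{-1}\psi(\log(r^2/2))$ has zero average for every smooth odd $\psi$. By (5), $\int w^2dt<\infty$ then suffices for (1), although the table would give $\nu=1$.

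## 4. The perturbations that leave no trace at second order

We now prove Proposition 2 by removing one particle at a time. The point requiring care is that nothing is assumed about $u$ at infinity. The constancy of $K$ itself supplies a mean-square bound on $u$, and an average over the centre of mass makes this bound sufficient.

### 4.1 An identity and a bound

Let $u$ be odd, so that $f=u'$ is even and $V_{t+\pi}=-V_t$. Since $V_s=\operatorname{tr}u(Q(s))$ and $P_{nn}=p_n$, we have $\{V,V_s\}=\sin s\,\operatorname{tr}f(X)f(Q(s))$. Using the antiperiodicity of $V_t$, we obtain

$$K=\int_0^\pi\! dt\int_0^\pi\! ds\,\{V_t,V_{t+s}\}=\int_0^\pi\! dt\int_{-\pi/2}^{\pi/2}\! ds\,|\sin s|\operatorname{tr}f(Q(t))f(Q(t+s)). \tag{15}$$

For $\phi\in C_c^\infty(\mathbb R)$, integration by parts on $\Omega$ gives $\int\{V,V_s\}\phi(H)=\int\phi'(H)\,V\,\partial_sV_s$. As $\Phi_t$ preserves $H$ and the volume, it follows that

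$$\int_\Omega K\phi(H)=-2\pi\int_\Omega V^2\phi'(H). \tag{16}$$

Assume that $K$ is constant. If $N=1$, then (16) says that $\int_0^{2\pi}u(\sqrt{2E}\cos\theta)^2d\theta=KE$. By Abel's theorem $u^2=Kx^2/2\pi$, so the smooth odd function $u$ is linear. (For analytic $u$, this one-particle case is in [8].)

For general $N$, use $\phi(H)=\phi_0(H/E)$, where $\phi_0$ is nonincreasing on $[0,\infty)$, satisfies $\phi_0'\le-1$ on $[0,1]$, and vanishes beyond $2$. The set $\{H\le2E\}$ has volume $O(E^N)$, so $\int_{H\le E}V^2=O(E^{N+1})$.

For $R\ge1$ and $E$ a suitable multiple of $R^2$, the set $\{H\le E\}$ contains the box defined by $|p_n|\le R$, $|x_1|\le R$, and $2nR\le x_n\le(2n+1)R$ for $n\geq2$. On this box $u(x_1)$ is orthogonal to the other terms of $V$, because $u$ is odd. Hence

$$\int_{-R}^Ru^2\,dx=O(R^3). \tag{17}$$

### 4.2 The removal of one particle

It suffices to show that if $K$ is constant for $N\ge2$ particles, then it is constant for $N-1$ particles.

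Fix $\chi\in C_c^\infty(\mathbb R^2)$ with support in the unit disc and integral one. For a matrix path $Q$, let $\mathcal K[Q]$ be the last expression in (15), evaluated on $Q(t)+(a\cdot e_t)I$ and averaged over $a$ with weight $\chi(a)$.

Take an $(N-1)$-particle solution, with matrix $\hat Q(t)$ and $\|\hat Q(t)\|\le L$. Add a particle at rest at $x_N=R$. The resulting matrix is

$$Q_R(t)=\begin{pmatrix}\hat Q(t)&b\sin t\\ b^\dagger\sin t&c(t)\end{pmatrix},\qquad c(t)=R\cos t,\qquad |b|=O(1/R).$$

Let $Q_R^0$ be the same matrix with $b=0$. We shall prove that

$$\mathcal K[Q_R]-\mathcal K[Q_R^0]\to0 \tag{18}$$

along a sequence $R\to\infty$ that depends only on $u$ and $L$.

This is enough. Indeed $\mathcal K[Q_R]$ is the constant $K$, and $\mathcal K[Q_R^0]=\mathcal K[\hat Q]+\mathcal K[c]$, where the last term does not involve $\hat Q$. So $\mathcal K[\hat Q]$ has the same value on any two $(N-1)$-particle solutions. Letting $\chi$ tend to a point mass at the origin shows that $K$ is constant for $N-1$ particles.

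*Preliminary estimates.* Write $\langle c\rangle=(1+c^2)^{1/2}$, and let $\lesssim$ denote inequality up to a constant independent of $R$, $t$ and $s$.

When $|c(t)|\ge L+2$ and $R$ is large, $Q_R(t)$ has a simple eigenvalue $c+\delta(t)$ with $|\delta|\le1/2$. Its other eigenvalues have modulus at most $L+1/2$. The eigenvector is $\big((c+\delta-\hat Q)^{-1}b\sin t,\,1\big)$, and $\delta=\sin^2t\;b^\dagger(c+\delta-\hat Q)^{-1}b$.

Let $\Pi(t)$ be the projection on this eigenvector, and $\Pi^0$ the projection on the last coordinate. These formulas give

$$|\delta|\lesssim\frac1{R^2\langle c\rangle},\qquad|\dot\delta|\lesssim\frac1{R\langle c\rangle^2},\qquad\|\Pi-\Pi^0\|\lesssim\frac1{R\langle c\rangle}. \tag{19}$$

We extend $\delta$ to all $t$ by cutting it off smoothly in $L+2\le|c|\le L+3$. This preserves its bounds.

Split $u=u_0+u_1$ into smooth odd functions, with $u_0=0$ for $|x|\ge L+6$ and $u_1=0$ for $|x|\le L+5$. Put $f_j=u_j'$. For $|y|\le1$,

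$$f_1(Q_R+y)=f_1(c+\delta+y)\,\Pi,\qquad f_1(Q_R^0+y)=f_1(c+y)\,\Pi^0,$$

and both matrices vanish unless $|c|>L+3$.

Define $m(c)=\langle c\rangle^{-1}\|u_1\|_{L^2(c-4,c+4)}$. By (17), the mean of $m(R\cos t)^2$ over $R_0\le R\le2R_0$ is bounded uniformly in $t$ and $R_0$. We can therefore choose a sequence $R\to\infty$ along which

$$\int_0^\pi m(c(t))^2\,dt\lesssim1. \tag{20}$$

We now estimate the three kinds of terms in (18), writing $t'=t+s$ and $c'=c(t')$.

*The terms with $f_0$ twice.* A smooth compactly supported function is Lipschitz as a function of a Hermitian matrix. These terms therefore contribute $O(1/R)$.

*The mixed terms.* By symmetry we may place $f_1$ at time $t$. We must compare

$$\int\chi(a)\,\theta(a\cdot e_{t'})\,f_1(c+\delta+a\cdot e_t)\,da,\qquad \theta(y)=\operatorname{tr}\Pi(t)f_0(Q_R(t')+y),$$

with the same integral for $\delta=0$ and $\theta^0(y)=f_0(c'+y)$.

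In $C^1[-1,1]$ we always have $\theta-\theta^0=O(1/R)$. If $|c'|\ge L+9$, then $\theta^0=0$ and $f_0(Q_R(t')+y)$ annihilates $\Pi(t')$. In that case the bound improves to $O(\|\Pi(t)-\Pi(t')\|^2)=O(R^{-2})$. The remaining values of $t'$ have measure $O(1/R)$. Hence

$$\int\|\theta-\theta^0\|_{C^1}\,ds\lesssim R^{-2}.$$

The substitution $a\to a-\delta e_t$ removes $\delta$ from $f_1$, and changes the amplitude $\chi\theta$ by $O(R^{-2})$ in $C^1$. One integration by parts in the direction $e_t$ replaces $f_1$ by $u_1$. The contribution to (18) is then

$$\lesssim R^{-2}\int_0^\pi\langle c\rangle\, m(c)\,dt\lesssim R^{-1}.$$

*The terms with $f_1$ twice.* Define $d\in\mathbb R^2$ by $d\cdot e_t=\delta(t)$ and $d\cdot e_{t'}=\delta(t')$. After translating $a$ by $d$, the difference of the two $a$-integrals is

$$\mathcal B(t,s)=\int h(a)\,f_1(c+a\cdot e_t)\,f_1(c'+a\cdot e_{t'})\,da,$$

where $h(a)=\chi(a-d)\operatorname{tr}\Pi(t)\Pi(t')-\chi(a)$ is supported in the disc of radius 2. We claim that

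$$\|h\|_{C^6}\lesssim\frac1{R\langle c\rangle\langle c'\rangle}. \tag{21}$$

The quantity $1-\operatorname{tr}\Pi(t)\Pi(t')\lesssim\|\Pi(t)-\Pi(t')\|^2$ obeys this bound, by (19) and $\langle c\rangle,\langle c'\rangle\lesssim R$. Next,

$$|d|\lesssim|\delta(t)|+\frac{|\delta(t')-\delta(t)|}{|s|}.$$

If $2R|s|\le\max(\langle c\rangle,\langle c'\rangle)$, then $\langle c\rangle$ varies by at most a factor 2 between $t$ and $t'$, and we use the bound on $\dot\delta$. Otherwise we use the bounds on $\delta(t)$ and $\delta(t')$. In both cases $|d|$ obeys the bound in (21), which proves the claim.

Let $U_c(y)$ be $u_1(c+y)$ times a fixed smooth cutoff, equal to one on $[-3,3]$ and supported in $(-4,4)$. Then $\|U_c\|_2\lesssim\langle c\rangle m(c)$, and the two factors $f_1$ in $\mathcal B$ may be replaced by the derivatives of $U_c$ and $U_{c'}$.

We pass to Fourier transforms. For $|s|\le\pi/2$,

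$$|\eta e_t+\eta'e_{t'}|\gtrsim|\eta+\eta'|+|s\eta'|,\qquad|\eta|\lesssim\langle\eta+\eta'\rangle\langle\eta'\rangle .$$

It follows that

$$|\sin s|\,|\mathcal B|\lesssim\|h\|_{C^6}\iint\frac{|\hat U_c(\eta)|\,|\hat U_{c'}(\eta')|}{\langle\eta+\eta'\rangle^2}\,\Lambda(s,\eta')\,d\eta\,d\eta',\qquad\Lambda=\frac{|s|\langle\eta'\rangle^2}{\langle s\eta'\rangle^3}. \tag{22}$$

Uniformly in $\eta'$, we have $\Lambda\lesssim1/|s|$ and $\int_{-\pi/2}^{\pi/2}\Lambda\,ds\lesssim1$.

For $|s|\ge1/R$, the first bound on $\Lambda$, together with (21) and Young's inequality, shows that (22) is $\lesssim m(c)m(c')/(R|s|)$. By (20) and the Cauchy–Schwarz inequality, its integral over these $s$ and all $t$ is $O(R^{-1}\log R)$.

For $|s|\le1/R$ we have $|c-c'|\le1$. We may then use a translate of $U_c$ in place of $U_{c'}$, and the modulus of its Fourier transform is $|\hat U_c|$. Integrating (22) first in $s$, with the second bound on $\Lambda$, gives $\lesssim m(c)^2/R$. By (20) this part contributes $O(1/R)$.

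Altogether, the left side of (18) is $O(R^{-1}\log R)$. This proves Proposition 2 and completes the proof of the theorem. ∎

## 5. Outlook

For at least three particles, the decay needed for asymptotic isochrony is now known exactly, for all smooth one-body and pair potentials and all nonnegative switching factors of bounded variation. The only critical power laws are $t^{-1}$ and $t^{-1/2}$. No potential in this class gives a threshold such as $t^{-1/3}$: a perturbation that preserves periodicity through second order preserves it exactly.

The argument of Section 2.2 applies to other isochronous Hamiltonian systems whose motions fill compact energy shells. What must be supplied in each case are the analogues of Propositions 1 and 2.

Three problems are not settled here. For two particles, infinitely many independent pair potentials are invisible at first order, and we have not classified their higher orders. If $w$ is allowed to change sign, cancellations can occur in (5), and the criterion must change. Finally, our proofs use the repulsion between real particles, so they do not cover the complex motions discussed at the end of [1].
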